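\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Weinstock's problem for the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among convex domains of $\R^n$ with given perimeter, the ball has the largest first nontrivial Steklov eigenvalue. We prove that the corresponding statement for the $p$-Laplacian is false for every $p>n$: neither the ball nor any other smooth domain with positive curvature is even a local maximizer. In the plane the exponent $2$ is a sharp threshold, since for all $p$ in an interval $(p_0,2)$ the disc is the unique maximizer among simply connected Lipschitz domains. We then study large exponents in the plane. We show that the supremum over convex domains exceeds the value of the disc by a factor of exact order $p^{1/4}$, and that every limit of optimal domains, as $p\to\infty$, is a Reuleaux polygon with at most countably many sides.
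\end{abstract}

\section{Introduction}
This paper is about the shape of the convex domains of given perimeter that maximize the first nontrivial Steklov eigenvalue $\sigma_p$ of the $p$-Laplacian. The linear case is well understood. Weinstock \cite{Weinstock} proved in 1954 that the disc maximizes $\sigma_2$ among simply connected planar domains of given perimeter. Bucur, Ferone, Nitsch and Trombetti \cite{BFNT} proved that the ball does so among convex domains in every dimension. With the volume in place of the perimeter, the ball is optimal among all domains \cite{Brock}. Writing $P$ for the perimeter and $B$ for a ball, the nonlinear version of Weinstock's problem asks whether
\begin{equation}\label{eq:W}
  \sigma_p(\Omega)\,P(\Omega)^{\frac{p-1}{n-1}}\le \sigma_p(B)\,P(B)^{\frac{p-1}{n-1}}
  \qquad\text{for every bounded convex domain }\Omega\subset\R^n .
\end{equation}

To our knowledge, \eqref{eq:W} has not been decided for any $p\in(1,\infty)$ other than $2$. Upper bounds for $\sigma_p$ were given by Verma \cite{Verma} and, recently, by Wang and Wang \cite{WW}, and related bounds for the pseudo $p$-Laplacian by Brasco and Franzina \cite{BF}. One obstacle to a sharp result is that the coordinate functions, which serve as test functions in \cite{BFNT,WW}, are no longer eigenfunctions of the ball when $p\ne2$, and the true eigenfunctions are not explicit. Provenzano \cite{Provenzano} showed that the left-hand side of \eqref{eq:W} is bounded over all domains when $p\le n$, and unbounded when $p>n$ if convexity is dropped. Within the convex class, on the other hand, the limit case supports \eqref{eq:W}. Indeed $\sigma_p(\Omega)^{1/p}\to2/\diam(\Omega)$ as $p\to\infty$ \cite{GMPR}, and the ball has the least diameter among convex sets of given perimeter.

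We answer the question in the negative. For every $n\ge2$ we prove that
\begin{equation*}
  \eqref{eq:W}\ \text{ fails for all }p>n,
\end{equation*}
with smooth convex competitors arbitrarily close to the ball in $C^2$ (Theorem~\ref{thm:fail}). In the plane the change of behaviour takes place exactly at Weinstock's exponent: there is $p_0<2$ such that
\begin{equation*}
  \eqref{eq:W}\ \text{ holds for }n=2\text{ and }p_0<p\le 2,
\end{equation*}
even for simply connected domains (Theorem~\ref{thm:hold}).

In Section~\ref{sec:large} we measure the failure in the plane for large $p$. All bodies of constant width have the same ratio of perimeter to diameter, so the limit problem does not distinguish them from the unit disc $\D$. They are separated by a power of $p$, which we determine. For absolute constants $c,C>0$ and all large $p$,
\begin{equation*}
  c\,p^{1/4}\le \sup\Big\{\frac{\sigma_p(K)}{\sigma_p(\D)}\,:\ K\subset\R^2\text{ convex},\ P(K)=2\pi\Big\}\le C\,p^{1/4}
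\end{equation*}
(Theorem~\ref{thm:growth}). A small perturbation of the Reuleaux triangle attains this order. Moreover, any sequence of domains that attains it can accumulate only at bodies of constant width $2$ whose boundary consists, up to a set of zero length, of circular arcs of radius $2$ (Theorem~\ref{thm:shape}). Thus optimal domains stay away from the disc.

\section{Notation and Preliminaries}
We collect here the definitions and the known facts that are used later.

\subsection{The Steklov problem for the $p$-Laplacian}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain and let $1<p<\infty$. Boundary integrals are taken with respect to surface measure.

\begin{definition}[First nontrivial Steklov eigenvalue]
We set
\begin{equation}\label{eq:sigma}
  \sigma_p(\Omega)=\inf_u\frac{\int_\Omega|\nabla u|^p}{\min_{\gamma\in\R}\int_{\partial\Omega}|u-\gamma|^p},
  \qquad
  W_p(\Omega)=\sigma_p(\Omega)P(\Omega)^{\frac{p-1}{n-1}},
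\end{equation}
where $u$ ranges over the functions in $W^{1,p}(\Omega)$ with nonconstant trace.
\end{definition}

The quantity $W_p$ is invariant under similarities. By compactness of the trace, the infimum is positive and attained. We call \emph{eigenfunction} a minimizer for which the optimal constant is $\gamma=0$. It satisfies
\begin{equation}\label{eq:weak}
  \int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla v=\sigma_p(\Omega)\int_{\partial\Omega}|u|^{p-2}u\,v
  \qquad\text{for all }v\in W^{1,p}(\Omega).
\end{equation}
We need the following case of Lieberman's regularity theorem \cite[Theorem 2]{Lieberman}.

\begin{theorem}\label{thm:reg}
If $\partial\Omega$ is of class $C^2$, every bounded solution of \eqref{eq:weak} lies in $C^{1,\beta}(\overline\Omega)$. The exponent $\beta>0$ and the norm are controlled by $n$, $p$, upper bounds for $\sigma_p(\Omega)$ and $\|u\|_\infty$, and the $C^2$ character of $\Omega$.
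\end{theorem}

We also use three classical facts of complex analysis. First, a conformal map $f$ of $\D$ onto a simply connected Lipschitz domain extends to a homeomorphism of the closures, $f'$ belongs to the Hardy space $H^1$, and arc length pulls back to $|f'(e^{i\theta})|\,d\theta$ \cite[Chapters 2 and 6]{Pommerenke}. Second, after composing $f$ with an automorphism of $\D$ we may assume that this measure has its barycenter at the origin \cite{Szego,Weinstock,Hersch}. Third, Carleman's inequality \cite{Carleman} gives $\|h\|_{L^4(\D)}\le C\|h\|_{L^2(\partial\D)}$ for holomorphic polynomials $h$.

\subsection{Planar convex sets}
We identify a bounded convex domain $K\subset\R^2$ with its closure, and write $e_\psi=(\cos\psi,\sin\psi)$ and $t_\pm=\max\{\pm t,0\}$.

\begin{definition}[Half-chord function]
We denote by $\rho_K(\psi)$ half the length of the longest chord of $K$ parallel to $e_\psi$. Equivalently, $\rho_K$ is the radial function of $\frac12(K-K)$.
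\end{definition}

By Cauchy's formula, $\frac12(K-K)$ has the same perimeter as $K$, and $P(K)\le\pi\diam(K)$. The set $K$ has constant width $2$ exactly when $\frac12(K-K)$ is the unit disc. In that case $P(K)=2\pi$, there is exactly one boundary point $a(\psi)$ with outer normal $e_\psi$, and
\begin{equation}\label{eq:cw}
  a(\psi+\pi)=a(\psi)-2e_\psi .
\end{equation}
We refer to \cite{Schneider} for these facts. A boundary point is a \emph{corner} if it has more than one outer unit normal. There are at most countably many corners.

\begin{definition}[Generalized Reuleaux polygon]
A body of constant width $2$ is a generalized Reuleaux polygon if its boundary is, up to a set of zero length, the union of at most countably many circular arcs of radius $2$ centered at its corners.
\end{definition}

\section{The Weinstock inequality for fixed $p$}
In this section we first disprove \eqref{eq:W} for $p>n$. We then show that in the plane it is true immediately below that range.

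\subsection{Convex competitors for $p>n$}
Rapid oscillations of the boundary increase the surface measure and have little effect on the energy. For $p=2$ this effect was used by Bucur and Nahon \cite{BN} to study the stability of Weinstock's inequality. Convexity restricts oscillations of frequency $k$ to amplitude $O(k^{-2})$, so we need an expansion with error $o(k^{-2})$.

\begin{theorem}\label{thm:fail}
Let $p>n\ge2$, and let $\Omega\subset\R^n$ be a smooth bounded convex domain with positive principal curvatures. Every $C^2$ neighbourhood of $\Omega$ contains a domain $\Omega'$ of the same kind with $W_p(\Omega')>W_p(\Omega)$. In particular, \eqref{eq:W} is false.
\end{theorem}

\begin{proof}
Let $\Sigma=\partial\Omega$, let $\nu$ be its outer normal, and let $H$ be the sum of its principal curvatures. For $a>0$ and integers $k\ge1$ put
\begin{equation*}
  h_k(x)=\frac{a}{k^2}\sum_{i=1}^n\cos(kx_i),\qquad \Sigma_k=\{x+h_k(x)\nu(x):x\in\Sigma\}.
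\end{equation*}
We have $\|h_k\|_{C^2(\Sigma)}\le C(\Omega)a$. Fix $a$ so small that every $\Sigma_k$ bounds a smooth convex domain $\Omega_k$, with positive curvatures, in the given neighbourhood.

For $\xi\ne0$ the function $\xi\cdot x$ has only two critical points on $\Sigma$. By the coarea formula and the Riemann--Lebesgue lemma, $e^{ik\xi\cdot x}\rightharpoonup0$ weakly$^*$ in $L^\infty(\Sigma)$. Hence $k^2h_k\rightharpoonup0$, and
\begin{equation*}
  k^2|\nabla_\Sigma h_k|^2=a^2\sum_{i,j}\sin(kx_i)\sin(kx_j)(\delta_{ij}-\nu_i\nu_j)\rightharpoonup\frac{a^2(n-1)}{2}.
\end{equation*}
The area element of $\Sigma_k$ is $J_k=1+Hh_k+\frac12|\nabla_\Sigma h_k|^2+O(k^{-4})$. With $b=a^2(n-1)/4$ we obtain
\begin{equation}\label{eq:J}
  k^2(J_k-1)\rightharpoonup b,\qquad P(\Omega_k)=P(\Omega)\big(1+bk^{-2}+o(k^{-2})\big).
\end{equation}

Let $u_k$ be an eigenfunction of $\Omega_k$ with $\int_{\Sigma_k}|u_k|^p=1$. The test function $x_1$ shows that $\sigma_p(\Omega_k)$ is bounded. The domains are uniformly of class $C^2$, so the $u_k$ are bounded in $W^{1,p}$, and therefore in $L^\infty$ because $p>n$. By Theorem~\ref{thm:reg} they extend to a bounded sequence in $C^{1,\beta}(\R^n)$. Let $\gamma_k$ minimize $\int_\Sigma|u_k-\gamma|^p$, and set $f_k=|u_k-\gamma_k|^p$. Along a subsequence, $u_k$ and $f_k$ converge in $C^1$ on compact sets. Call $u$ the limit of $u_k$.

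In normal coordinates,
\begin{equation}\label{eq:energy}
  \int_{\Omega_k}|\nabla u_k|^p-\int_\Omega|\nabla u_k|^p=\int_\Sigma h_k|\nabla u|^p+o(k^{-2})=o(k^{-2}).
\end{equation}
Since the optimal constant for $u_k$ on $\Sigma_k$ is $0$, \eqref{eq:J} gives
\begin{equation}\label{eq:mass}
  1\le\int_{\Sigma_k}f_k=\int_\Sigma\big(f_k+h_k\partial_\nu f_k\big)J_k+o(k^{-2})
  =(1+bk^{-2})\int_\Sigma f_k+o(k^{-2}).
\end{equation}
We use $u_k$ as a test function on $\Omega$. By \eqref{eq:energy} and \eqref{eq:mass}, $\sigma_p(\Omega_k)\ge\sigma_p(\Omega)(1-bk^{-2}+o(k^{-2}))$. Together with \eqref{eq:J}, this yields
\begin{equation*}
  W_p(\Omega_k)\ge W_p(\Omega)\Big(1+\frac{p-n}{n-1}\,\frac{b}{k^2}+o(k^{-2})\Big),
\end{equation*}
and any large $k$ in the subsequence gives the required domain.
\end{proof}

\subsection{Optimality of the disc below $p=2$}
Throughout this subsection $3/2\le p<2$, $s=2-p$, $\sigma=\sigma_p(\D)$, and $c,C$ denote positive absolute constants. We write $\avg{\cdot}$ for the mean over the unit circle and $\hat g_k$ for the Fourier coefficients of a function $g$ on it. We first show that an eigenfunction of the disc is within $O(s)$ of a first harmonic.

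\begin{proposition}\label{prop:harm}
Let $u$ be an eigenfunction of $\D$ with $\avg{|u|^p}=1$, and let $g=|u|^{p-2}u$ on $\partial\D$. Then
\begin{equation*}
  \|u\|_\infty\le C,\qquad \hat g_0=0,\qquad \sum_{|k|\ge2}|\hat g_k|^2\le Cs^2 .
\end{equation*}
\end{proposition}

\begin{proof}
The test function $x_1$ gives $\sigma\le1$, because $|\cos\theta|^p\ge\cos^2\theta$. Thus $\int_\D|\nabla u|^p\le2\pi$. The choice $v=1$ in \eqref{eq:weak} gives $\hat g_0=0$.

The first bound follows by Moser iteration. For $\beta\ge1$ and $T>0$ put $m=\min\{|u|,T\}$ and $w=um^{\beta-1}$. Testing with $um^{p(\beta-1)}$ gives $\|\nabla w\|_{L^p(\D)}\le\beta\|w\|_{L^p(\partial\D)}$. We apply the trace embedding $W^{1,3/2}(\D)\to L^3(\partial\D)$ and let $T\to\infty$, to get
\begin{equation*}
  \|u\|_{L^{3\beta}(\partial\D)}\le(C\beta)^{1/\beta}\|u\|_{L^{p\beta}(\partial\D)} .
\end{equation*}
As $3/2\le3/p\le2$, iteration bounds $u$ on $\partial\D$ by an absolute constant. The maximum principle extends the bound to $\D$.

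For $t>0$ we have $|t-t^{1-s}|\le s|\log t|\max\{t,t^{1-s}\}\le Cs(1+t^{9/8})$. Hence $F=\nabla u-|\nabla u|^{p-2}\nabla u$ and $g$ satisfy
\begin{equation}\label{eq:small}
  \|F\|_{L^{4/3}(\D)}\le Cs,\qquad \|g-u\|_{L^\infty(\partial\D)}\le Cs .
\end{equation}
Let $\zeta$ be a real trigonometric polynomial with $\avg{\zeta^2}=1$ and $\hat\zeta_k=0$ for $|k|\le1$. Let $v$ be the harmonic polynomial with boundary coefficients $\hat\zeta_k/(|k|-\sigma)$ for $|k|\ge2$, and zero otherwise. Then $\partial_\nu v-\sigma v=\zeta$. Both $v$ and $\nabla v$ are bounded in $L^2(\partial\D)$ by an absolute constant, so Carleman's inequality gives $\|\nabla v\|_{L^4(\D)}\le C$. By \eqref{eq:weak} and \eqref{eq:small},
\begin{equation*}
  \int_{\partial\D}u\zeta=\int_\D\nabla u\cdot\nabla v-\sigma\int_{\partial\D}uv
  =\int_\D F\cdot\nabla v+\sigma\int_{\partial\D}(g-u)v\le Cs .
\end{equation*}
Thus $\sum_{|k|\ge2}|\hat u_k|^2\le Cs^2$, and \eqref{eq:small} transfers this bound to $g$.
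\end{proof}

We now transplant all the rotations of $u$ conformally, following the method of Szeg\H{o} and Weinstock \cite{Szego,Weinstock}. For $p\ne2$ a single automorphism need not balance all of them. The resulting loss has order $s^2$, whereas the energy improves by a term of order $s$.

\begin{theorem}\label{thm:hold}
There is $p_0<2$ such that, for $p_0<p<2$, every bounded simply connected Lipschitz domain $\Omega\subset\R^2$ satisfies $W_p(\Omega)\le W_p(\D)$. Equality holds only for discs.
\end{theorem}

\begin{proof}
Scale so that $P(\Omega)=2\pi$. Choose a conformal map $f:\D\to\Omega$ such that $\mu=|f'|$ on $\partial\D$ has $\hat\mu_{\pm1}=0$. Then $\avg\mu=1$, and we set $d=\avg{|\mu-1|}\le2$. Take $u$ and $g$ as in Proposition~\ref{prop:harm}, and let $u_\alpha$, $g_\alpha$ be their rotations by the angle $\alpha$. By Theorem~\ref{thm:reg}, $u\in C^1(\overline\D)$. So $u_\alpha\circ f^{-1}$ is continuous on $\overline\Omega$ and belongs to $W^{1,p}(\Omega)$, and \eqref{eq:sigma} gives
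\begin{equation}\label{eq:transplant}
  2\pi\sigma_p(\Omega)\min_\gamma\avg{|u_\alpha-\gamma|^p\mu}\le\int_\D|\nabla u_\alpha|^p|f'|^s .
\end{equation}
We average this inequality over $\alpha$.

The circular means of $|f'|^s=|(f')^{s/2}|^2$ increase with the radius to $\avg{\mu^s}$. By Parseval's identity they increase strictly unless $f'$ is constant. The average of the right-hand side of \eqref{eq:transplant} is therefore at most $2\pi\sigma\avg{\mu^s}$, and strictly smaller if $\Omega$ is not a disc. Since $2s\le1$, concavity gives $\mu^s\le1+2s(\sqrt\mu-1)$. Also $d^2\le4\avg{(\sqrt\mu-1)^2}$ by the Cauchy--Schwarz inequality. Hence
\begin{equation*}
  \avg{\mu^s}\le1-s\avg{(\sqrt\mu-1)^2}\le1-\tfrac14sd^2 .
\end{equation*}

On the left-hand side the optimal $\gamma$ satisfies $|\gamma|\le\|u\|_\infty$. The second derivative of $|t|^p$ is at least $2c$ for $|t|\le2\|u\|_\infty$. With $I_\alpha=\avg{g_\alpha\mu}$ we get
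\begin{equation*}
  \avg{|u_\alpha-\gamma|^p\mu}\ge\avg{|u_\alpha|^p\mu}-p\gamma I_\alpha+c\gamma^2\ge\avg{|u_\alpha|^p\mu}-CI_\alpha^2 .
\end{equation*}
The average of $\avg{|u_\alpha|^p\mu}$ is $1$. The average of $I_\alpha^2$ is $\sum_k|\hat g_k|^2|\hat\mu_k|^2$. This sum is at most $Cs^2d^2$, because $\hat g_0=\hat\mu_{\pm1}=0$ and $|\hat\mu_k|\le d$ for $k\neq0$. Altogether,
\begin{equation*}
  \sigma_p(\Omega)\,(1-Cs^2d^2)\le\sigma\,(1-\tfrac14sd^2),
\end{equation*}
with strict inequality unless $\Omega$ is a disc. The theorem follows as soon as $Cs\le1/4$.
\end{proof}

\section{The planar problem for large $p$}\label{sec:large}
From now on $n=2$ and $\delta=p^{-1/2}$. The exponent $p$ exceeds a suitable absolute constant, and $c,C$ again denote positive absolute constants. We estimate $\sigma_p(K)$ from both sides through the long chords of $K$, and then optimize over $K$.

\subsection{Estimates in terms of chords}
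For the upper bound we use the difference of two distance functions, whose energy concentrates in a strip of width $\delta$.

\begin{proposition}\label{prop:upper}
Let $K$ be convex, with $0\in K$ and $P(K)=2\pi$, and let $r\ge1/2$. Suppose that the sets $E_\pm\subset\partial K\cap\{\pm x_1\ge r,\ |x_2|\le\delta\}$ have lengths $m_\pm\ge1/p$. Then
\begin{equation*}
  \sigma_p(K)\le\frac{C\delta}{r^p\sqrt{m_+m_-}} .
\end{equation*}
\end{proposition}

\begin{proof}
Let $z=(10,0)$ and $v(x)=\frac12(|x+z|-|x-z|)$. On $K\subset\{|x|\le\pi\}$ we have $|v-x_1|\le Cx_2^2$ and
\begin{equation*}
  |\nabla v|^2=1-\frac14\Big|\frac{x+z}{|x+z|}+\frac{x-z}{|x-z|}\Big|^2\le1-\frac{x_2^2}{196}.
\end{equation*}
So $\int_K|\nabla v|^p\le C\delta$, and $\pm v\ge r'=r-C/p$ on $E_\pm$. For every $\gamma$, H\"older's inequality gives
\begin{align*}
  \int_{\partial K}|v-\gamma|^p&\ge m_+(r'-\gamma)_+^p+m_-(r'+\gamma)_+^p
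  \ge(2r')^p\Big(m_+^{-\frac1{p-1}}+m_-^{-\frac1{p-1}}\Big)^{1-p}\\
  &=2(r')^p\sqrt{m_+m_-}\,\Big(\cosh\frac{\log(m_+/m_-)}{2(p-1)}\Big)^{1-p}.
\end{align*}
The last factor is at least $c$, since $\cosh t\le e^{t^2/2}$ and $|\log(m_+/m_-)|\le\log(2\pi p)$. Finally $(r')^p\ge cr^p$.
\end{proof}

Taking for $E_\pm$ arcs of length $1/p$ at the ends of a diameter, we obtain
\begin{equation}\label{eq:diam}
  \sigma_p(K)\le C\sqrt p\,\big(\tfrac12\diam K\big)^{-p}\qquad\text{if }P(K)=2\pi .
\end{equation}
The factor $\sqrt p$ can be lowered when $K$ has two long chords in nearby directions.

\begin{corollary}\label{cor:two}
Let $K$ be convex with $P(K)=2\pi$, and let $r\ge3/4$. Suppose that $\rho_K(\psi_1),\rho_K(\psi_2)\ge r$, where $\eta=|\psi_1-\psi_2|\in(0,\delta]$. Put $e=e_{(\psi_1+\psi_2)/2}$. Then $K$ has a chord $[z_-,z_+]$ parallel to $e$, of length at least $2r\cos(\eta/2)$, with the following property. If $1\le T\le\sqrt p$, and the boundary arcs of length $T/p$ centered at $z_\pm$ have projections on $\R e$ of length at most $1/p$, then
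\begin{equation}\label{eq:two}
  \sigma_p(K)\le Cr^{-p}(T\eta)^{-1/2}.
\end{equation}
The value $T=1$ is always admissible.
\end{corollary}

\begin{proof}
Choose $a_i,b_i\in K$ with $a_i-b_i=2re_{\psi_i}$, and let $a_*$, $b_*$ be the midpoints of $[a_1,a_2]$, $[b_1,b_2]$. Then $a_*-b_*=2r_*e$ with $r_*=r\cos(\eta/2)$. Take coordinates in which $a_*=(r_*,0)$ and $b_*=(-r_*,0)$, and let $[z_-,z_+]$ be the intersection of $K$ with the $x_1$-axis.

The vector $(a_1-a_2)-(b_1-b_2)$ is vertical and has length $4r\sin(\eta/2)\ge\eta$. By symmetry we may assume that $[a_1,a_2]$ has vertical extent at least $\eta/2$. One of its two halves lies in $\{x_1\ge r_*\}$. Move the points of this half with $|x_2|\le\eta/4$ to the right until they reach $\partial K$. This gives a subset of $\partial K\cap\{x_1\ge r_*,\ |x_2|\le\delta\}$ of length at least $\eta/4$. Let $E_+$ be its union with the arc at $z_+$, and let $E_-$ be the arc at $z_-$. Then \eqref{eq:two} is Proposition~\ref{prop:upper}, applied with $r_*-1/p$.
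\end{proof}

The lower bound is expressed by the weight of the long chords that pass near a given point. Put $I=[\frac18,\frac38]\cup[\frac58,\frac78]$, a set of measure $1/2$, and define
\begin{equation*}
  Z_K=\iint_{\partial K\times\partial K}\Big(\frac{|a-b|}{2}\Big)^{2p}da\,db,\qquad
  N_K(x)=\iint_{\mathcal A(x)}\Big(\frac{|a-b|}{2}\Big)^{2p}da\,db,
\end{equation*}
where $\mathcal A(x)$ is the set of pairs $(a,b)\in\partial K\times\partial K$ with $\dist(x,a+I(b-a))\le3\delta$.

\begin{proposition}\label{prop:lower}
Let $K$ be convex, with $\diam K\le3$, and let it contain a disc of radius $1/2$. Then
\begin{equation*}
  \sigma_p(K)^{-2}\le Cp\sup_xN_K(x)+\frac{C(1+Z_K)}{p}.
\end{equation*}
\end{proposition}

\begin{proof}
By density it is enough to consider $u\in C^1(K)$ with $\int_K|\nabla u|^p=1$. Choose $\gamma$ so that $\int_{\partial K}(u-\gamma)_+^p=\int_{\partial K}(u-\gamma)_-^p$. The arithmetic-geometric mean inequality gives
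\begin{equation}\label{eq:pairs}
  \Big(\int_{\partial K}|u-\gamma|^p\Big)^2=4\iint(u(a)-\gamma)_+^p(u(b)-\gamma)_-^p\,da\,db
  \le4\iint\Big|\frac{u(a)-u(b)}{2}\Big|^{2p}da\,db .
\end{equation}
Fix $a,b\in\partial K$, and put $\ell=|a-b|$ and $m=(a+b)/2$.

Suppose first that $\ell<1$. Shrink the given disc towards $m$ by the factor $1/20$. We get a disc $D'\subset K$ whose points are within $0.65$ of both $a$ and $b$. Integrating along the segments from $a$ to the points of $D'$, and using H\"older's inequality, we find
\begin{equation*}
  \Big|u(a)-\frac1{|D'|}\int_{D'}u\Big|\le0.65\int_0^1(t^2|D'|)^{-1/p}\,dt\le\frac34 .
\end{equation*}
The same holds for $b$. These pairs thus contribute at most $C(3/4)^{2p}\le C/p$ to \eqref{eq:pairs}.

Suppose now that $\ell\ge1$. Pick $z\in K$ at distance at least $1/2$ from the line through $a$ and $b$. The triangle with vertices $a$, $b$ and $m+\delta(z-m)$ lies in $K$. In suitable coordinates it is $\{0\le t\le\ell,\ 0\le y\le h(t)\}$, where
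\begin{equation*}
  c\,\delta\min\{t,\ell-t\}\le h(t)\le3\delta,\qquad|h'|\le C\delta .
\end{equation*}
Let $E(t)=\int_0^{h(t)}|\nabla u|^p\,dy$. We integrate $\nabla u$ along the paths $y=\lambda h(t)$ and average over $\lambda\in[0,1]$. This gives
\begin{equation*}
  |u(a)-u(b)|\le\Big(1+\frac Cp\Big)\int_0^\ell h^{-1/p}E^{1/p}\,dt .
\end{equation*}
Put $q=p^{-2}+\int_{\ell I}E\,dt\in[p^{-2},2]$. Let $\omega=1/q$ on $\ell I$ and $\omega=1$ elsewhere, so that $\int_0^\ell\omega E\le2$. Write $\avg\cdot$ for the mean over $[0,\ell]$. The inequalities of H\"older and Cauchy--Schwarz yield
\begin{equation*}
  |u(a)-u(b)|^p\le C\ell^{p-1}\big\langle(\omega h)^{-\frac1{p-1}}\big\rangle^{p-1}
  \le C\ell^{p}\big\langle\omega^{-\frac2{p-1}}\big\rangle^{\frac{p-1}2}\big\langle h^{-\frac2{p-1}}\big\rangle^{\frac{p-1}2}.
\end{equation*}
By Jensen's inequality the factor containing $h$ is at most $\avg{h^{-1/2}}^2\le C/\delta$. Since $|I|=1/2$, the factor containing $\omega$ equals
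\begin{equation*}
  q^{1/2}\Big(\cosh\frac{\log q}{p-1}\Big)^{\frac{p-1}{2}}\le Cq^{1/2}.
\end{equation*}
Every point $x$ of the triangle with $t\in\ell I$ satisfies $(a,b)\in\mathcal A(x)$. Therefore
\begin{equation*}
  |u(a)-u(b)|^{2p}\le Cp\,\ell^{2p}\Big(p^{-2}+\int_K\mathbf 1_{\mathcal A(x)}(a,b)\,|\nabla u(x)|^p\,dx\Big).
\end{equation*}
We insert this in \eqref{eq:pairs} and conclude by Fubini's theorem.
\end{proof}

We apply these estimates to two domains.

\begin{example}[The disc]\label{ex:disc}
We claim that $c\le\sigma_p(\D)\le C$. The upper bound is Proposition~\ref{prop:upper} with two opposite arcs of length $\delta$.

For the lower bound write $a=e^{is}$ and $b=-e^{i(s+t)}$ with $|t|\le\pi$. Then $(|a-b|/2)^{2p}=\cos^{2p}(t/2)\le e^{-pt^2/4}$, so $Z_\D\le C$. For $\tau\in I$ the point $a+\tau(b-a)$ is within $|t|$ of $(1-2\tau)a$, and $|1-2\tau|\ge1/4$. For fixed $x$ and $t$, the condition $(a,b)\in\mathcal A(x)$ thus confines $s$ to a set of measure at most $C(\delta+|t|)$. It follows that $N_\D(x)\le C/p$, and Proposition~\ref{prop:lower} gives the claim.
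\end{example}

\begin{example}[A perturbed Reuleaux triangle]\label{ex:reuleaux}
We construct a convex domain $R_p$ with
\begin{equation}\label{eq:Rp}
  P(R_p)\ge2\pi\Big(1-\frac Cp\Big),\qquad \sigma_p(R_p)\ge c\,p^{1/4}.
\end{equation}
Start from an equilateral triangle of side $L=2p^{-1/(4p)}$, so that $(L/2)^{2p}=\delta$. Replace each side by the arc which, in polar coordinates at the opposite vertex, has equation
\begin{equation*}
  r=L(1+\varphi(\theta)),\qquad \varphi(\theta)=\frac1{4p}\log\Big(1+\frac p9\sin^23\theta\Big),\qquad 0\le\theta\le\frac\pi3 .
\end{equation*}
The function $\varphi$ is nonnegative and symmetric about $\pi/6$, and
\begin{equation}\label{eq:phi}
  |\varphi'|\le C\delta,\qquad\varphi''\le\tfrac12,\qquad e^{2p\varphi(\theta)}\le1+\sqrt p\,\theta .
\end{equation}
In particular $r^2+2r'^2-rr''>0$, so the arcs have positive curvature. Both $\varphi$ and $\varphi'$ vanish at the endpoints, so the arcs meet at interior angles $2\pi/3$. They therefore bound a convex domain $R_p$, to which Proposition~\ref{prop:lower} applies. The mean of $\varphi$ is at least $(\log p-C)/(4p)$, and $L\ge2(1-\frac{\log p}{4p})$. Since $P(R_p)\ge3\int_0^{\pi/3}r\,d\theta$, the first bound in \eqref{eq:Rp} follows.

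Consider two points $a,b$ on different arcs. In complex notation we may write
\begin{equation*}
  a=L(1+\varphi(s))e^{is},\qquad b=L-L(1+\varphi(t))e^{-it},\qquad 0\le t\le s\le\frac\pi3,
\end{equation*}
where $t\le s$ is assumed by symmetry. We have
\begin{equation*}
  |e^{is}+e^{-it}-1|^2=1-8\sin\frac s2\,\sin\frac t2\,\cos\frac{s+t}2\le1-c\,st .
\end{equation*}
Hence $|a-b|\le L(1-c\,st+\varphi(s)+\varphi(t))$. In the variables $S=s/\delta$ and $T=t/\delta$, \eqref{eq:phi} gives
\begin{equation}\label{eq:weight}
  \Big(\frac{|a-b|}{2}\Big)^{2p}\le\delta\,e^{-cST}(1+S)(1+T)\le C .
\end{equation}
Moreover $|b|\le Ct$. So for $\tau\in I$ the point $a+\tau(b-a)$ is within $Ct$ of $(1-\tau)a$, which has argument $s$ and modulus at least $L/8$. Consequently there is $S_0=S_0(x)$ such that $|S-S_0|\le C(1+T)$ on $\mathcal A(x)$. These pairs contribute to $N_{R_p}(x)$ at most
\begin{equation*}
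  C\delta^3\iint_{0\le T\le S,\ |S-S_0|\le C(1+T)}e^{-cST}(1+S)(1+T)\,dS\,dT\le C\delta^3 .
\end{equation*}
To see the last inequality, note that the integral over the whole region $S\ge T\ge1$ converges. For $T\le1$, the variable $S$ stays in an interval of length $C$, and $(1+S)\int_0^1e^{-cST}dT\le C$.

Consider next two points on the same arc, at angles $s\le\pi/3-t$. Then
\begin{equation*}
  \frac{|a-b|}{L}\le2\sin\Big(\frac\pi6-\frac{s+t}2\Big)+\varphi(s)+\varphi(t)\le1-c(s+t)+\varphi(s)+\varphi(t).
\end{equation*}
By \eqref{eq:phi}, all such pairs together contribute at most $C\delta p^{-2}$ to $Z_{R_p}$ and to $N_{R_p}(x)$. We have shown that $N_{R_p}\le C\delta^3$ and, by \eqref{eq:weight}, that $Z_{R_p}\le C$. Proposition~\ref{prop:lower} gives $\sigma_p(R_p)^{-2}\le C\delta$, which completes the proof of \eqref{eq:Rp}.
\end{example}

\subsection{Growth of the supremum and limit shapes}
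To show that Example~\ref{ex:reuleaux} has the best possible order, we must find many directions with long chords, knowing only the perimeter. The next inequality provides them.

\begin{proposition}\label{prop:per}
Let $M$ be a convex body sufficiently close to the unit disc in the Hausdorff distance, and let $\rho$ be its radial function. For every $r>0$,
\begin{equation*}
  P(M)-2\pi r\le47\int_0^{2\pi}(\rho-r)_+\,d\psi-\frac27\int_0^{2\pi}(\rho-r)_-\,d\psi .
\end{equation*}
\end{proposition}

\begin{proof}
We first show that a periodic Lipschitz function $f$ with $f''\le9/8$ satisfies
\begin{equation}\label{eq:semi}
  \int f'^2\le\frac97\int f_-+\frac{578}{7}\int f_+ .
\end{equation}
By mollification we may take $f$ smooth. Let $\varepsilon=1/17$ and $\Phi(y,q)=\int_0^q(\varepsilon t^2-y)_+\,dt$. This function is $C^1$, with $0\le\Phi_q\le\varepsilon q^2+y_-$ and
\begin{equation*}
  q\,\Phi_y=-|q|\Big(|q|-\sqrt{y_+/\varepsilon}\Big)_+\le-(1-\varepsilon)q^2+\frac{y_+}{4\varepsilon^2}.
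\end{equation*}
The derivative of $\Phi(f,f')$ has integral zero. Hence
\begin{equation*}
  0\le\int\Big(f'\Phi_y+\frac98\Phi_q\Big)\le\int\Big(-\frac78f'^2+\frac98f_-+\frac{289}4f_+\Big),
\end{equation*}
which is \eqref{eq:semi}.

By convexity, $\rho-1$ and $\rho'$ are uniformly small when $M$ is close to the disc. The function $1/\rho$ is the support function of the polar body, so $(1/\rho)''+1/\rho\ge0$, that is, $\rho''\le\rho+2\rho'^2/\rho$ in the sense of measures. We may thus assume $\rho\ge9/10$ and $\rho''\le9/8$. Then
\begin{equation*}
  P(M)=\int\sqrt{\rho^2+\rho'^2}\le\int\rho+\frac59\int\rho'^2,
\end{equation*}
and we apply \eqref{eq:semi} to $f=\rho-r$.
\end{proof}

\begin{theorem}\label{thm:growth}
For all sufficiently large $p$,
\begin{equation*}
  c\,p^{1/4}\le\sup_{K\subset\R^2\ \mathrm{convex}}\frac{W_p(K)}{W_p(\D)}\le C\,p^{1/4}.
\end{equation*}
\end{theorem}

\begin{proof}
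The lower bound follows from Examples~\ref{ex:disc} and~\ref{ex:reuleaux}. For the upper bound let $P(K)=2\pi$ and write $\sigma_p(K)=\Lambda p^{1/4}$. In view of Example~\ref{ex:disc} we have to show that $\Lambda\le C$, and we may assume $\sigma_p(K)\ge1$.

By \eqref{eq:diam}, the body $M=\frac12(K-K)$ lies in the centered disc of radius $(C\sqrt p)^{1/p}$. Its perimeter is $2\pi$. By compactness and the strict monotonicity of the perimeter on convex bodies, $M$ tends to the unit disc as $p\to\infty$, uniformly in $K$. So Proposition~\ref{prop:per} applies to $\rho=\rho_K$.

If a set of directions has measure $z>0$, some arc of length $\delta$ meets it in measure at least $z\delta/(2\pi)$. The set therefore contains two directions whose angle $\eta$ satisfies
\begin{equation}\label{eq:eta}
  \frac{z\delta}{4\pi}\le\eta\le\delta .
\end{equation}
Corollary~\ref{cor:two} with $T=1$ now gives
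\begin{equation*}
  |\{\rho\ge t\}|\le C\Lambda^{-2}t^{-2p}\qquad\text{for }t\ge3/4 .
\end{equation*}
Let $r=1-1/p$. Integrating over $t\ge r$, we get $\int(\rho-r)_+\le C\Lambda^{-2}/p$. Proposition~\ref{prop:per} then yields
\begin{equation}\label{eq:final}
  \frac{2\pi}{p}+\frac27\int_0^{2\pi}\Big(1-\frac1p-\rho\Big)_+d\psi\le\frac{C}{\Lambda^2p}.
\end{equation}
In particular $\Lambda\le C$.
\end{proof}

The integral in \eqref{eq:final}, which we have not yet used, determines the type of the limit shapes.

\begin{theorem}\label{thm:shape}
Let $p_j\to\infty$, and let $K_j$ be convex domains with $P(K_j)=2\pi$ and $\sigma_{p_j}(K_j)\ge\Lambda_0p_j^{1/4}$, for some $\Lambda_0>0$. Then every Hausdorff limit $K$ of a subsequence of translates of $K_j$ is a generalized Reuleaux polygon.
\end{theorem}

\begin{proof}
We may assume $K_j\to K$. We saw in the previous proof that $\frac12(K_j-K_j)$ tends to the unit disc, so $K$ has constant width $2$. Let $G$ be the set of directions $\psi$ for which neither $a(\psi)$ nor $a(\psi+\pi)$ is a corner. We claim that $|G|=0$.

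Otherwise $G$ contains a compact set $G_0$ of measure $2z>0$. By \eqref{eq:final} and Chebyshev's inequality there is $A$, independent of $j$, such that $|\{\rho_{K_j}<1-A/p_j\}|\le z$ for large $j$. The set $G_0\cap\{\rho_{K_j}\ge1-A/p_j\}$ has measure at least $z$, so it contains two directions satisfying \eqref{eq:eta} with $\delta=p_j^{-1/2}$. Along a subsequence both converge to some $\psi\in G_0$. The chords given by Corollary~\ref{cor:two} have lengths tending to $2$ and directions tending to $e_\psi$. Their endpoints thus converge to $a(\psi)$ and $a(\psi+\pi)$.

Limits of outer normals of $K_j$ are outer normals of $K$, and neither of these two points is a corner. So for fixed $T\ge1$, the outer normals of $K_j$ along the arcs of length $T/p_j$ at the ends of the chord converge uniformly to $\pm e_\psi$. This makes $T$ admissible in Corollary~\ref{cor:two} for large $j$. Letting $j\to\infty$ in \eqref{eq:two}, we obtain $\Lambda_0\le Ce^A(Tz)^{-1/2}$. This is impossible for large $T$, and the claim follows.

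Let $\alpha_1,\alpha_2,\dots$ be the angles of the normal cones at the corners of $K$. By the claim, these cones and their opposites cover almost every direction, so $\sum_i\alpha_i\ge\pi$. By \eqref{eq:cw}, the $i$-th corner is the center of a circular arc in $\partial K$ of radius $2$ and length $2\alpha_i$. Two of these arcs share at most two points. Their union therefore has length at least $2\pi=P(K)$.
\end{proof}

\begin{remark}
By Example~\ref{ex:reuleaux}, the hypothesis of Theorem~\ref{thm:shape} holds for maximizers, and more generally for domains that attain a fixed fraction of the supremum. Hence no smooth body is a limit of such domains, although every body of constant width is optimal for the limit functional $2/\diam$.
\end{remark}

\section{Conclusions and future directions}
Weinstock's inequality does not extend to the $p$-Laplacian. It fails among convex domains whenever $p>n$ (Theorem~\ref{thm:fail}), and in the plane $p=2$ is the right endpoint of an interval on which it holds (Theorem~\ref{thm:hold}). For large $p$ the disc is beaten by a factor of exact order $p^{1/4}$ (Theorem~\ref{thm:growth}), and optimal domains approach generalized Reuleaux polygons (Theorem~\ref{thm:shape}).

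We have not decided \eqref{eq:W} for $1<p\le p_0$ in the plane, nor for $1<p\le n$, $p\ne2$, when $n\ge3$. Our counterexamples also say nothing against the nonlinear version of Brock's inequality, since oscillations of the boundary bring no gain under a volume constraint. Finally, our estimates lose constant factors, so they do not select one Reuleaux polygon. We expect the Reuleaux triangle to be selected, because it has the sharpest corners, but we have no proof of this.

\end{document}
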